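\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Csc}{\mathcal{C}^{\mathrm{sc}}}
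\newcommand{\MT}{\mathsf{MT}}
\newcommand{\hW}{\mathbf{hW}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inddiff}{\operatorname{ind-diff}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Doubling Cobordisms and Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perlmutter's theorem on the index difference and the space of positive scalar curvature metrics of a simply connected spin manifold of dimension $\geq 5$. One argument covers all dimensions, and it yields the odd-dimensional case without looping. The main step is an application of Quillen's Theorem B whose hypothesis is checked by doubling a cobordism.
\end{abstract}

\maketitle
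\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section: introduction}

Let $d\geq 5$, and let $\theta: B\to BO$ be a tangential structure with $B$ $2$-connected, so that $\theta$ lifts to $B\Spin$. We write $\MT\theta_d$ for the Thom spectrum of the inverse of the tautological bundle over the space of $d$-planes with $\theta$-structure. Its $\KO$-Thom class gives an infinite loop map $\cA_d:\Omega^\infty\MT\theta_d\to\Omega^{\infty+d}\KO$.

For $k<d/2$, consider the space of \emph{Morse jets} $(V,l,q)$. Here $V$ is a $(d+1)$-plane with $\theta$-structure, $l$ is a linear form on $V$, and $q$ is a bilinear form on $V$. If $l=0$, then $q$ must be symmetric and non-degenerate with $k<\mathrm{index}(q)<d-k+1$. The Thom spectrum of $-V$ over this space is denoted by $\hW^k_{\theta,d+1}$. Sending a $d$-plane $L$ to $(\R\oplus L,\mathrm{pr}_{\R},0)$ defines a map $i_d:\Sigma^{-1}\MT\theta_d\to\hW^k_{\theta,d+1}$.

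For a closed spin $d$-manifold $M$, let $\cR^+(M)$ be the space of metrics of positive scalar curvature (psc). A base point $g_0\in\cR^+(M)$ determines Hitchin's index difference \cite{H74},
\[
\inddiff:\cR^+(M)\longrightarrow\Omega^{\infty+d+1}\KO .
\]
Our subject is the main theorem of \cite{P17b}, which is Theorem B there. The existence of $g_0$ is implicit in the original statement.

\begin{thmA}[Perlmutter]
Let $d\geq5$ and $2\leq k<d/2$. Assume that $B$ is $2$-connected and satisfies Wall's condition $F(k)$. Let $M$ be a closed $d$-dimensional $\theta$-manifold whose structure map $M\to B$ is $k$-connected, and let $g_0\in\cR^+(M)$. Then there is a map $\rho:\Omega^\infty\hW^k_{\theta,d+1}\to\cR^+(M)$ such that:
\begin{enumerate}
\item[(i)] if $d$ is even, then $\inddiff\circ\rho\circ\Omega^\infty i_d\simeq\Omega\cA_d$;
\item[(ii)] if $d$ is odd, then $\Omega(\inddiff\circ\rho\circ\Omega^\infty i_d)\simeq\Omega^2\cA_d$.
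\end{enumerate}
\end{thmA}

We abbreviate $\MT:=\MT\Spin_d$ and $\hW:=\hW^2_{\Spin,d+1}$. Throughout, a simply connected space is non-empty and connected. We prove the following stronger statement.

\begin{thmB}
Let $M$ be a closed, simply connected spin manifold of dimension $d\geq5$, and let $g_0\in\cR^+(M)$. There is a based map $\rho:\Omega^\infty\hW\to\cR^+(M)$ for which the composite
\[
\xymatrix{\Omega^{\infty+1}\MT\ar[r]^-{\Omega^\infty i_d}&\Omega^\infty\hW\ar[r]^-{\rho}&\cR^+(M)\ar[rr]^-{\inddiff}&&\Omega^{\infty+d+1}\KO}
\]
is homotopic to $\Omega\cA_d$.
\end{thmB}

To deduce Theorem A, note that its hypotheses make $M$ simply connected and spin. The lift of $\theta$ induces maps $\MT\theta_d\to\MT$ and $\hW^k_{\theta,d+1}\to\hW$, compatible with $i_d$ and $\cA_d$. Precomposing $\rho$ with the second map gives the formula in (i) for every $d$. The target is a grouplike $H$-space, so the homotopy may be taken to be based, and looping it gives (ii). The condition $F(k)$ plays no role.

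The first result of this kind is due to Botvinnik, Ebert and Randal-Williams \cite{BERW17}, for $d\geq6$. Perlmutter's proof of Theorem A rests on his computation \cite{P17a} of the classifying space of a cobordism category of Morse functions, and on the homological stability theorem of \cite{GRW17}. For odd $d$ it also needs Morse theory and psc surgery on manifolds with boundary. The closest work to ours is that of Ebert and Randal-Williams \cite{ERW22}, who reprove the results of \cite{BERW17} in both parities by means of the psc cobordism category. Their argument requires $d\geq6$. It uses an existence theorem for stable metrics \cite{ERW19} and parametrized surgery in the psc cobordism category.

We use none of these results. Besides classical handle theory and homotopy theory, our inputs are the following, each stated below where it is needed:
\begin{itemize}
\item the Galatius--Madsen--Tillmann--Weiss theorem, and two results of Galatius and Randal-Williams (Theorems \ref{theorem: GMTW} and \ref{theorem: GRW}, Lemma \ref{lemma: flag});
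\item the restriction and surgery theorems of Chernysh and Walsh (Theorem \ref{theorem: CW});
\item Ebert's index theorem for families of open manifolds (Theorem \ref{theorem: Ebert}).
\end{itemize}
Only the second item concerns scalar curvature.

\subsection{Outline of the methods}
Let $\cC$ be the $d$-dimensional spin cobordism category, so that $\Omega|\cC|\simeq\Omega^\infty\MT$. Let $\cS$ be the category of psc cobordisms that are $1$-connected relative to their outgoing boundary and whose gluing maps on spaces of psc metrics are equivalences. We study the homotopy fibre $F$ of $|\cS|\to|\cC|$.

For a simply connected object $P$ of $\cC$, let $\cS_P$ be the category of simply connected cobordisms from a psc manifold to $P$. A simply connected cobordism $W:P\rightsquigarrow P'$ induces a map $|\cS_P|\to|\cS_{P'}|$. Up to homotopy, this map does not change under a surgery on $W$ of index between $3$ and $d-2$. The double of $W$ is related to a cylinder by such surgeries, so the map is an equivalence. Quillen's theorems then give $F\simeq|\cS_{S^{d-1}}|$.

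Over $|\cS_{S^{d-1}}|$ there is a tautological fibration with fibre $\cR^+(M)$, and hence a fibre transport $\Omega F\to\cR^+(M)$. The two sides of a surgery form a loop in $|\cS|$, and these loops produce a map $\Omega^\infty\hW\to\Omega F$. The composite is $\rho$. We never need to compute $F$.

Several ideas are borrowed. The psc cobordism category, stable metrics, the use of Quillen's Theorem B, and the null-homotopy of the index in Section \ref{section: index} come from \cite{ERW19,ERW22}. The space $|\cS_P|$ is a variant of the spaces of manifolds with surgery data of \cite{MW07,P17a}, and Perlmutter proves that gluing cobordisms acts invertibly on his version. Resolutions by cores of handles, and composing a trace with its reverse, appear in \cite{GRW17} and \cite[\S6.3]{P17b}. Proposition \ref{proposition: cofinal} is a cofinality version of surgery on objects \cite[\S4]{GRW14}, and the cofibre sequence in Section \ref{section: jets} follows \cite[\S3]{MW07}. The simplification comes from Proposition \ref{proposition: doubling}, which needs only simple connectivity and the metrics on a single handle.

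\subsection{Organization}
Section \ref{section: preliminaries} fixes the categories and the local model of a surgery. Section \ref{section: fibre sequence} establishes $F\simeq|\cS_P|$. In Section \ref{section: transport} we construct the fibre transport and prove Theorem B assuming two propositions, which are proved in Sections \ref{section: jets} and \ref{section: index}.

\section{Preliminary Constructions}\label{section: preliminaries}

From now on $d\geq5$, and all manifolds and cobordisms are spin. We work with spaces up to weak equivalence, and identify a sheaf on the category of smooth manifolds with its representing space \cite[\S2]{MW07}. The classifying space of an $\infty$-category $\cX$ is written $|\cX|$. We use Quillen's Theorems A and B in the following forms; see \cite[\S3.3.4, \S4.1.3, \S6.1.3]{L09}.
\begin{enumerate}
\item[(QA)] If $\cX'\to\cX$ is a functor and $|x/\cX'|$ is contractible for every $x\in\cX$, then $|\cX'|\simeq|\cX|$.
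\item[(QB)] If $\cE\to\cX$ is a cartesian or cocartesian fibration, then $|\cE|$ is the homotopy colimit of the spaces $|\cE_x|$. If every transport map between these spaces is an equivalence, then $|\cE_x|$ is the homotopy fibre of $|\cE|\to|\cX|$ over $x$.
\end{enumerate}

\subsection{Cobordism categories}
For a compact manifold $N$ with collared boundary, $\cR^+(N)$ is the space of psc metrics that are products near $\partial N$. A subscript prescribes the boundary metric. For $b\geq3$ we fix an $O(b)$-invariant torpedo metric on $D^b$ whose boundary is the unit round sphere.

\begin{theorem}[Chernysh, Walsh \cite{W13}; see \cite{EF21} for complete proofs]\label{theorem: CW}
Let $N$ be a compact $d$-manifold.
\begin{enumerate}
\item[(a)] The restriction map $\cR^+(N)\to\cR^+(\partial N)$ is a Serre fibration.
\item[(b)] Let $S^{d-b}\times D^b$ be embedded in the interior of $N$, with $b\geq3$, and let $g\in\cR^+(\partial N)$. Consider the metrics in $\cR^+(N)_g$ that equal the product of the round and torpedo metrics near $S^{d-b}\times D^b$. The inclusion of this subspace into $\cR^+(N)_g$ is a weak equivalence.
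\end{enumerate}
\end{theorem}

Let $N_p\cC$ be the moduli space of chains of $p$ composable $d$-dimensional cobordisms between closed $(d-1)$-manifolds. Let $N_p\cP$ be the moduli space of such chains with psc metrics that are products near the ends of each cobordism. Point-set models are given in \cite[\S3]{ERW22}. Both semi-simplicial spaces satisfy the Segal condition, the second by Theorem \ref{theorem: CW}(a). Gluing on a cylinder is homotopic to the identity, by shrinking its length. Thus cylinders are quasi-units, and by \cite{Ha21} we obtain $\infty$-categories $\cC$ and $\cP$ with the same morphism spaces and classifying spaces.

Disjoint union makes the forgetful functor $U:\cP\to\cC$ symmetric monoidal. The homotopy fibre of
\[
\cP\big((Q_0,g_0),(Q_1,g_1)\big)\longrightarrow\cC(Q_0,Q_1)
\]
over a cobordism $W$ is $\cR^+(W)_{g_0,g_1}$. The empty manifold is the base point of all classifying spaces.

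Let $\cD$ be the sheaf of \emph{long manifolds}. An element of $\cD(X)$ is a submersion $\pi:E\to X$ with $d$-dimensional fibres and a fibrewise spin structure, together with a height function $h:E\to\R$ such that $(\pi,h)$ is proper. Let $\cD_p$ be the sheaf of long manifolds with fibrewise regular values $a_0<\dots<a_p$ of $h$.

\begin{theorem}[\cite{GMTW09,GRW10}, and \cite{N17} for the last sentence]\label{theorem: GMTW}
Restricting to $h^{-1}[a_0,a_p]$, forgetting the $a_i$, and the Pontryagin--Thom construction give weak equivalences
\[
|\cC|\longleftarrow|\cD_\bullet|\longrightarrow\cD\longrightarrow\Omega^{\infty-1}\MT .
\]
The resulting equivalence is one of infinite loop spaces, where $|\cC|$ carries the structure given by disjoint union.
\end{theorem}

Under these equivalences a cobordism becomes the following path in $\cD$: attach cylindrical ends, and slide the cobordism from height $+\infty$ to height $-\infty$.

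\begin{defn}
Let $\cC^1\subset\cC$ be the subcategory with all objects and with those morphisms $W:Q_0\rightsquigarrow Q_1$ for which $(W,Q_1)$ is $1$-connected. Let $\Csc\subset\cC^1$ be the full subcategory of simply connected objects.
\end{defn}

If $P$ is simply connected, then $\cC^1(Q,P)$ is the moduli space of simply connected cobordisms $Q\rightsquigarrow P$.

\begin{theorem}[{\cite[Theorem 3.1]{GRW14}, with $\kappa=1$}]\label{theorem: GRW}
The inclusion $|\cC^1|\to|\cC|$ is a weak equivalence.
\end{theorem}

\begin{lemma}[{\cite[Theorem 6.2]{GRW14}, over a point}]\label{lemma: flag}
Let $X_0$ be a non-empty space and $X_1\subset X_0\times X_0$ an open subset. Let $X_p$ consist of the tuples $(v_0,\dots,v_p)$ with $(v_i,v_{i'})\in X_1$ for all $i<i'$. Suppose that for any $v_1,\dots,v_r\in X_0$ there is a $v$ with $(v_i,v)\in X_1$ for all $i$. Then the semi-simplicial space $X_\bullet$ has weakly contractible realization.
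\end{lemma}

\subsection{Stable metrics}
Following \cite{ERW19}, we call a morphism $(W,u):(Q_0,g_0)\rightsquigarrow(Q_1,g_1)$ of $\cP$ \emph{right stable} if the gluing map
\[
\cR^+(A)_{g_1,g_2}\longrightarrow\cR^+(A\circ W)_{g_0,g_2},\qquad u'\mapsto u\cup u',
\]
is a weak equivalence for every $A:Q_1\rightsquigarrow Q_2$ and every $g_2\in\cR^+(Q_2)$. Equivalences in $\cP$ are right stable, and so are composites of right stable morphisms. If $W$ is right stable then so is $W\sqcup\id_{Q}$, because a cobordism $Q_1\sqcup Q\rightsquigarrow Q_2$ may be regarded as one whose incoming boundary is $Q_1$ alone. Since $W\sqcup W'=(W\sqcup\id)\circ(\id\sqcup W')$, right stability is preserved by disjoint union.

\begin{defn}
Let $\cS\subset\cP$ be the symmetric monoidal subcategory with all objects and with the right stable morphisms that lie over $\cC^1$.
\end{defn}

\subsection{The local model of a surgery}
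\begin{Construction}\label{construction: local model}
Let $G$ be the space of spin $(d+1)$-planes $V\subset\R^\infty$ with an orthogonal splitting $V=V^-\oplus V^+$ such that $\dim V^\pm\geq3$. Equivalently, $3\leq\dim V^-\leq d-2$. For $V\in G$ put
\[
f(v)=|v_+|^2-|v_-|^2,\qquad \Sigma_V=S(V^-)\times S(V^+),
\]
\[
H^-_V=S(V^-)\times D(V^+),\qquad H^+_V=D(V^-)\times S(V^+).
\]
We identify $H_V^\pm$ with $f^{-1}(\pm\frac12)\cap D(V)$, equivariantly for isometries of $V^-$ and $V^+$. Taking the gradient of $f$ as normal vector gives $H^\pm_V$ a spin structure, and the two structures agree on the common boundary $\Sigma_V$. Give the spheres their round metrics and the discs their torpedo metrics. We obtain a diagram
\begin{equation}\label{equation: zigzag}
\xymatrix{\emptyset\ar[r]^-{H^-_V}&\Sigma_V&\emptyset\ar[l]_-{H^+_V}}
\end{equation}
in $\cP$ that depends continuously on $V$. The pairs $(H_V^\pm,\Sigma_V)$ are $2$-connected, and both morphisms are right stable by Theorem \ref{theorem: CW}(b). Hence \eqref{equation: zigzag} is a diagram in $\cS$.
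\end{Construction}

The next lemma is a standard consequence of Smale's handle theory.

\begin{lemma}\label{lemma: Smale}
Let $W,W':P\rightsquigarrow P'$ be morphisms of $\Csc$ that are spin bordant relative to their boundary. Then $W$ and $W'$ are joined by a finite sequence of morphisms of $\Csc$ in which consecutive terms have the form
\[
W^\circ\circ(H_V^-\sqcup\id_P)\quad\text{and}\quad W^\circ\circ(H_V^+\sqcup\id_P),
\]
with $V\in G$ and $W^\circ\in\cC^1(\Sigma_V\sqcup P,P')$.
\end{lemma}

\begin{proof}
Let $Z$ be a bordism. It is spin of dimension $d+1\geq6$, so interior surgeries make it $2$-connected. Then $H_2(Z,W)=H_2(Z,W')=0$. Choose a handle decomposition of $Z$ relative to $W$. By \cite[Theorem 8.1]{M65}, applied from both ends, we may remove the handles of index $0$, $1$, $d$ and $d+1$.

Since $H_2(Z,W)=0$, the boundary map from $3$-handles to $2$-handles is onto. So all $2$-handles cancel against $3$-handles, and no new handles are created \cite[Theorems 7.6 and 6.4]{M65}. The same argument from the other end removes the $(d-1)$-handles.

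Each remaining handle has index between $3$ and $d-2$. It therefore replaces a copy of $H_V^-$ by $H_V^+$ for some $V\in G$. The cores of $H_V^\pm$ have codimension at least $3$, so the common complement $W^\circ$ and the new level are again simply connected.
\end{proof}

\section{A Fibre Sequence}\label{section: fibre sequence}

\subsection{The categories $\cS_P$}
For an object $P$ of $\cC^1$, define the comma category
\[
\cS_P:=\cS\times_{\cC^1}\cC^1_{/P}.
\]
Its objects are pairs $(x,A)$, where $x=(Q,g)$ is an object of $\cS$ and $A\in\cC^1(Q,P)$. A morphism $W:P\rightsquigarrow P'$ of $\cC^1$ induces a functor $W_*:\cS_P\to\cS_{P'}$ by composition. The cobordisms $A$ form a natural transformation from $(x,A)\mapsto Ux$ to the constant functor at $P$. This gives a map
\begin{equation}\label{equation: comparison}
|\cS_P|\longrightarrow\hofib_P\big(|\cS|\to|\cC|\big).
\end{equation}

\begin{theorem}\label{theorem: fibre}
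If $P$ is simply connected, then \eqref{equation: comparison} is a weak equivalence.
\end{theorem}

The proof has two ingredients.

\begin{proposition}\label{proposition: doubling}
For every morphism $W:P\rightsquigarrow P'$ of $\Csc$, the map $W_*:|\cS_P|\to|\cS_{P'}|$ is a weak equivalence.
\end{proposition}

\begin{proposition}\label{proposition: cofinal}
For every object $Q$ of $\cC^1$, the category $Q/\Csc:=\cC^1_{Q/}\times_{\cC^1}\Csc$ has contractible classifying space.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem: fibre}, assuming Propositions \ref{proposition: doubling} and \ref{proposition: cofinal}]
Let $\cE$ be the comma category of triples $(x,P,A)$ with $x\in\cS$, $P\in\Csc$ and $A\in\cC^1(Ux,P)$. The cobordisms $A$ give a homotopy that makes the square
\[
\xymatrix{|\cE|\ar[r]\ar[d]&|\cS|\ar[d]^{U}\\ |\Csc|\ar[r]&|\cC|}
\]
commute. The projection $\cE\to\cS$ is a cartesian fibration with fibres $Ux/\Csc$. So the top map is an equivalence, by Proposition \ref{proposition: cofinal} and (QB). The bottom map is an equivalence by Proposition \ref{proposition: cofinal}, (QA) and Theorem \ref{theorem: GRW}.

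The projection $\cE\to\Csc$ is a cocartesian fibration with fibres $\cS_P$ and transport functors $W_*$. By Proposition \ref{proposition: doubling} and (QB), the homotopy fibre of the left map over $P$ is $|\cS_P|$. The induced map of vertical homotopy fibres is \eqref{equation: comparison}.
\end{proof}

\subsection{Proof of Proposition \ref{proposition: doubling}}
First let $W^\pm=W^\circ\circ(H_V^\pm\sqcup\id_P)$ be as in Lemma \ref{lemma: Smale}. Consider the functor
\[
\xymatrix{\cS_{\Sigma_V}\times\cS_P\ar[r]^-{\sqcup}&\cS_{\Sigma_V\sqcup P}\ar[r]^-{W^\circ_*}&\cS_{P'}.}
\]
Its restriction to $\{(\emptyset,H_V^\pm)\}\times\cS_P$ is $W^\pm_*$. By \eqref{equation: zigzag}, both objects $(\emptyset,H_V^\pm)$ of $\cS_{\Sigma_V}$ admit a morphism to $(\Sigma_V,\id)$. They are therefore joined by a path in $|\cS_{\Sigma_V}|$, and so $W^-_*\simeq W^+_*$ on classifying spaces. By Lemma \ref{lemma: Smale}, the homotopy class of $W_*$ depends only on the spin bordism class of $W$ relative to its boundary.

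Now let $\overline W:P'\rightsquigarrow P$ be $W$ read backwards, with the opposite spin structure. It is simply connected, so it is a morphism of $\Csc$. After adjusting corners, $W\times[0,1]$ is a spin bordism relative to the boundary from $\overline W\circ W$ to $\id_P$. Hence $\overline W_*\circ W_*\simeq\id$. Symmetrically, $W_*\circ\overline W_*\simeq\id$. \qed

\subsection{Proof of Proposition \ref{proposition: cofinal}}
By (QB),
\[
|Q/\Csc|\simeq\hocolim_{P\in\Csc}\cC^1(Q,P).
\]
If $Q$ is simply connected, then $Q/\Csc$ has an initial object and we are done. We now treat $(j-2)$-connected $Q$ for $j=2,1,0$ in turn. Here $(-1)$-connected means non-empty and $(-2)$-connected is no condition. So let $Q$ be $(j-2)$-connected but not $(j-1)$-connected, and assume the result for $(j-1)$-connected manifolds.

\emph{Step 1: handles.} There is a finite disjoint union $\Lambda$ of $j$-discs and an embedding
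\[
\phi:\partial\Lambda\times\R^{d-j}\longrightarrow Q
\]
such that attaching $\Lambda$ along $\phi|_{\partial\Lambda\times\{0\}}$ makes $Q$ $(j-1)$-connected. Indeed, take a point if $j=0$, arcs joining the components if $j=1$, and discs on disjoint circles generating $\pi_1Q$ if $j=2$. We choose the framings so that the spin structure extends over $\Lambda\times\R^{d-j}$, and we fix an extension.

For $n\in\N$ put $y_n=(3n,0,\dots,0)\in\R^{d-j}$. For a finite non-empty set $I\subset\N$, let $T_I:Q\rightsquigarrow Q_I$ be the trace obtained by attaching the handles $\Lambda\times(y_n+D^{d-j})$, $n\in I$, along $\phi$. The trace is $(j-1)$-connected. The pair $(T_I,Q_I)$ is $2$-connected, since $d-j\geq3$. Thus $Q_I$ is $(j-1)$-connected.

\emph{Step 2: cores.} Let $A:Q\rightsquigarrow P$ be simply connected. A \emph{core with label $n$} in $A$ consists of:
\begin{itemize}
\item a neat embedding $c:\Lambda\to A$ that extends $\phi|_{\partial\Lambda\times\{y_n\}}$ and is standard in the collar;
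\item an isomorphism of spin vector bundles $T\Lambda\oplus\R^{d-j}\cong c^*TA$ that extends both $dc$ and the isomorphism given by $\phi$ over $\partial\Lambda$.
\end{itemize}
Let $X_p(A)$ be the space of $(p+1)$-tuples of pairwise disjoint cores with labels $n_0<\dots<n_p$, in the $C^\infty$ topology. Disjointness is an open condition.

Given finitely many cores, choose a label $n$ larger than all of theirs. Since $A$ is simply connected and $j\leq2$, the map $\phi|_{\partial\Lambda\times\{y_n\}}$ extends over $\Lambda$. Since $2j<d$, a generic extension is an embedding disjoint from the given cores. For $j>0$ the obstructions to extending the bundle isomorphism lie in $\pi_{j-1}(\Spin(d-j))=0$, and for $j=0$ there are none. So there is a core with label $n$ disjoint from the given ones. By Lemma \ref{lemma: flag}, $|X_\bullet(A)|$ is weakly contractible.

\emph{Step 3: the resolution.} For $P\in\Csc$, let $Y_p(P)$ be the moduli space of cobordisms $A\in\cC^1(Q,P)$ equipped with a point of $X_p(A)$. Gluing cobordisms to $P$ carries the cores along, so $Y_\bullet$ is a semi-simplicial object in functors from $\Csc$ to spaces. By Step 2, forgetting the cores is a natural equivalence $|Y_\bullet(P)|\simeq\cC^1(Q,P)$.

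The trace $T_I$ contains a standard core for each $n\in I$. Precomposition with the traces therefore gives a map
\[
\coprod_{|I|=p+1}\cC^1(Q_I,P)\longrightarrow Y_p(P),
\]
natural in $P$. We claim that it is a weak equivalence. By the contractibility of spaces of collars and tubular neighbourhoods, a system of cores with label set $I$ is equivalent to a spin embedding of $T_I$ in $A$ relative to $Q$. By isotopy extension, a cobordism $A$ with such an embedding is equivalent to the complementary cobordism $Q_I\rightsquigarrow P$. Finally, the complement is simply connected if and only if $A$ is, because the cores have codimension at least $3$. This proves the claim.

By the inductive hypothesis for the $Q_I$, recording the labels is an equivalence
\[
\hocolim_{P\in\Csc}Y_p(P)\longrightarrow\{I\subset\N:|I|=p+1\},
\]
and it commutes with the face maps. Interchanging homotopy colimits, we find that $|Q/\Csc|$ is equivalent to the simplex with vertex set $\N$. This is contractible. \qed

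\section{The Fibre Transport}\label{section: transport}

\subsection{The fibre transport}
Let $M$ and $g_0$ be as in Theorem B. Put
\[
F:=\hofib_\emptyset\big(|\cS|\to|\cC|\big),\qquad \Phi:=\hofib_\emptyset\big(|\cP|\to|\cC|\big).
\]
Let $e:F\to\Phi$ be the map induced by $\cS\subset\cP$, and let $\partial:\Omega|\cC|\to F$ be the connecting map. The morphism $M:\emptyset\rightsquigarrow\emptyset$ is a loop $[M]\in\Omega|\cC|$. We write $m=\partial[M]$, both in $F$ and in $\Phi$.

A metric $g\in\cR^+(M)$ lifts $[M]$ to a loop in $|\cP|$. It thereby determines a path $p_g$ in $\Phi$ from $m$ to the base point. Define
\[
\sigma:\cR^+(M)\longrightarrow\Omega_m\Phi,\qquad \sigma(g)=p_g\cdot p_{g_0}^{-1}.
\]
For maps into a loop space, ``up to sign'' will mean up to reversing loops.

\begin{theorem}\label{theorem: transport}
There is a based map $t:\Omega_mF\to\cR^+(M)$ such that $\sigma\circ t$ is homotopic to $\Omega_me$, up to sign.
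\end{theorem}

\begin{proof}
Let $\cP_\emptyset:=\cP\times_{\cC}\cC_{/\emptyset}$. As in \eqref{equation: comparison}, there is a map $|\cP_\emptyset|\to\Phi$. The forgetful functor $\cP_{/\emptyset}\to\cP_\emptyset$ is a map between right fibrations over $\cP$, so it is itself a right fibration. Its fibre over $((Q,g),N)$ is $\cR^+(N)_g$, and its transport maps are the gluing maps.

Composition with the disc $D^d:S^{d-1}\rightsquigarrow\emptyset$ gives a functor $\cS_{S^{d-1}}\to\cP_\emptyset$. Let $\cT\to\cS_{S^{d-1}}$ be the pullback of the right fibration along this functor. The transport maps of $\cT$ are weak equivalences, because the morphisms of $\cS$ are right stable.

By Theorem \ref{theorem: fibre}, and using the path $D^d$ from $S^{d-1}$ to $\emptyset$, we have $|\cS_{S^{d-1}}|\simeq F$. Since $M$ is simply connected, $(\emptyset,M\setminus\mathrm{int}\,D^d)$ is an object of $\cS_{S^{d-1}}$. It corresponds to $m\in F$, and the fibre of $\cT$ over it is $\cR^+(M)$. So by (QB) the left column of
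\[
\xymatrix{
\cR^+(M)\ar[r]\ar[d]&\hofib_m\big(|\cP_{/\emptyset}|\to\Phi\big)\ar[d]\\
|\cT|\ar[r]\ar[d]&|\cP_{/\emptyset}|\ar[d]\\
F\ar[r]^{e}&\Phi
}
\]
is a fibre sequence. Let $t$ be its fibre transport at $g_0$.

The space $|\cP_{/\emptyset}|$ is contractible, because $\cP_{/\emptyset}$ has a terminal object. The morphism from $(M,g)$ to the terminal object maps to the path $p_g$ in $\Phi$. So the top right space is the space of paths from $m$ to the base point, and the top map is $g\mapsto p_g$. Use $p_{g_0}$ to identify this path space with $\Omega_m\Phi$. Then the top map becomes $\sigma$, and the fibre transport of the right column becomes the identity, up to sign. Naturality of the fibre transport finishes the proof.
\end{proof}

\subsection{Proof of Theorem B}
We identify $\Omega|\cC|$ with $\Omega^\infty\MT$ by Theorem \ref{theorem: GMTW}. We identify the loop spaces of $\Omega^{\infty+d}\KO$ at different base points by translation. Two further facts are needed.

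\begin{proposition}\label{proposition: jets}
There is a based map $\beta:\Omega^\infty\hW\to\Omega F$ such that $\beta\circ\Omega^\infty i_d\simeq\Omega\partial$, up to sign.
\end{proposition}

\begin{proposition}\label{proposition: index}
There is a map $\alpha:\Phi\to\Omega^{\infty+d}\KO$ such that, up to sign,
\[
\alpha\circ e\circ\partial\simeq\cA_d\qquad\text{and}\qquad\Omega_m\alpha\circ\sigma\simeq\inddiff.
\]
\end{proposition}

\begin{proof}[Proof of Theorem B, assuming Propositions \ref{proposition: jets} and \ref{proposition: index}]
A point of $F$ is a point of $|\cS|$ with a path in $|\cC|$ from its image to $\emptyset$. Appending the loop $[M]$ to this path defines $\tau:F\to F$. It sends the base point to $m$ and satisfies $\tau\partial(\gamma)=\partial(\gamma\cdot[M])$. Define $\rho$ to be the composite
\[
\xymatrix{\Omega^\infty\hW\ar[r]^-{\beta}&\Omega F\ar[r]^-{\Omega\tau}&\Omega_mF\ar[r]^-{t}&\cR^+(M).}
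\]
By Theorem \ref{theorem: transport} and the two propositions, we have, up to sign,
\[
\inddiff\circ\rho\circ\Omega^\infty i_d\;\simeq\;\Omega_m\alpha\circ\sigma\circ t\circ\Omega\tau\circ\Omega\partial\;\simeq\;\Omega(\alpha\circ e\circ\tau\circ\partial).
\]
The map $\alpha\circ e\circ\tau\circ\partial$ is homotopic to $\gamma\mapsto\pm\cA_d(\gamma\cdot[M])$. Since $\cA_d$ is an $H$-map, this is a translate of $\pm\cA_d$. The displayed composite is therefore $\pm\Omega\cA_d$. If the sign is negative, precompose $\rho$ with the inversion of $\Omega^\infty\hW$, which commutes up to homotopy with $\Omega^\infty i_d$.
\end{proof}

\section{Morse Jets and Surgery Loops}\label{section: jets}

This section proves Proposition \ref{proposition: jets}. The diagram \eqref{equation: zigzag}, with its second arrow traversed backwards, defines a map
\[
\ell:G\longrightarrow\Omega|\cS|.
\]
We show that $\hW$ is the fibre of the map of spectra that $\ell$ induces into $\MT$.

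\subsection{A cofibre sequence}
Let $S(V)\subset D(V)$ now denote the tautological sphere and disc bundles over $G$, and let $T$ be the vertical tangent bundle of $S(V)$. The fibrewise differential $df$ is nowhere zero on $S(V)$. So $\ker df$ is a $d$-dimensional spin vector bundle on $S(V)$. The radial vector and the gradient of $f$ give isomorphisms
\begin{equation}\label{equation: stable iso}
\R\oplus T\;\cong\;V\;\cong\;\R\oplus\ker df .
\end{equation}
The Pontryagin--Thom construction for $S(V)\to G$, followed by the map that classifies $\ker df$, defines
\[
\kappa:\Sigma^\infty G_+\longrightarrow S(V)^{-T}\simeq S(V)^{-\ker df}\longrightarrow\MT .
\]

\begin{lemma}\label{lemma: cofibre}
Up to the sign of $\kappa$, there is a cofibre sequence
\[
\xymatrix{\Sigma^{-1}\MT\ar[r]^-{i_d}&\hW\ar[r]&\Sigma^\infty G_+\ar[r]^-{\kappa}&\MT.}
\]
\end{lemma}

\begin{proof}
Let $J$ be the space of Morse jets $(V,l,q)$ that defines $\hW$. By linear interpolation we may restrict to symmetric $q$. Then $J$ is covered by two open sets: the set $J_0$ where $l\neq0$, and the set $J_1$ where $q$ is non-degenerate with index between $3$ and $d-2$.

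Taking $\ker l$ gives an equivalence $J_0\simeq B\Spin(d)$. It identifies the map of Thom spectra $J_0^{-V}\to J^{-V}$ with $i_d$. The $2$-jet of $f$,
\[
\big(D(V),S(V)\big)\longrightarrow(J_1,J_1\cap J_0),\qquad v\mapsto(V,df_v,\mathrm{Hess}f),
\]
is an equivalence of pairs. Indeed, the space of non-degenerate forms retracts to the forms with eigenvalues $\pm2$, and $v\mapsto df_v$ is a linear isomorphism. Thus $J$ is the homotopy pushout of $J_0\leftarrow S(V)\to D(V)$.

Passing to Thom spectra of $-V$, the cofibre of $i_d$ is $D(V)^{-V}/S(V)^{-V}\simeq\Sigma^\infty G_+$. The connecting map is the composite
\[
\Sigma^\infty G_+\longrightarrow\Sigma S(V)^{-V}\longrightarrow\Sigma J_0^{-V}\simeq\MT .
\]
The first arrow collapses onto a collar of $S(V)$, so it is the Pontryagin--Thom map of the sphere bundle. The second is induced by $v\mapsto\ker df_v$. The composite is $\kappa$.
\end{proof}

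\begin{lemma}\label{lemma: loop}
The composite of $\ell$ with $\Omega|\cS|\to\Omega|\cC|\simeq\Omega^\infty\MT$ is adjoint to $\kappa$, up to sign.
\end{lemma}

\begin{proof}
For $V\in G$, consider the submersion $f:V\setminus\{0\}\to\R$ with the height function $h(v)=\log|v|$. The map $h$ is proper, so this is a family of long manifolds $E_s=f^{-1}(s)\setminus\{0\}$. Since $h\geq\frac12\log|s|$ on $E_s$, the family extends by the empty manifold at $s=\pm\infty$. We obtain a map $G\to\Omega\cD$.

The fibre $E_0$ is the cylinder $\Sigma_V\times\R$. For $\pm s>0$, the fibre $E_s$ is $H_V^\pm$ with an end $\Sigma_V\times[0,\infty)$ attached. Rescaling shows that it is $E_{\pm1}$ with its height shifted by $\frac12\log|s|$. So as $s$ runs from $-\infty$ to $0$, the cobordism $H_V^-$ slides from height $+\infty$ to $-\infty$. As $s$ runs from $0$ to $+\infty$, the cobordism $H_V^+$ slides back. This is the loop in $\cD$ determined by \eqref{equation: zigzag}.

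The Pontryagin--Thom class of a family of long manifolds is represented by a regular level set of $h$ in the total space, together with the restriction of the vertical tangent bundle \cite[\S3]{GMTW09}. Here the level set is $h^{-1}(0)=S(V)$ and the vertical tangent bundle is $\ker df$. The stable isomorphism between the latter and $T$ is \eqref{equation: stable iso}, its two trivial summands being the directions of $h$ and of $s$. These are the data that define $\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{proposition: jets}}
The functor $\cS\to\cC$ is symmetric monoidal, so $\Omega|\cS|\to\Omega|\cC|$ is a map of infinite loop spaces. After reversing $\ell$ if necessary, extend it to an infinite loop map $\Omega^\infty\Sigma^\infty G_+\to\Omega|\cS|$. An infinite loop map out of $\Omega^\infty\Sigma^\infty G_+$ is determined by its restriction to $G$. Hence Lemma \ref{lemma: loop} and Theorem \ref{theorem: GMTW} give a homotopy commutative square
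\[
\xymatrix{\Omega^\infty\Sigma^\infty G_+\ar[r]^-{\Omega^\infty\kappa}\ar[d]&\Omega^\infty\MT\ar[d]^{\simeq}\\ \Omega|\cS|\ar[r]&\Omega|\cC|.}
\]
By Lemma \ref{lemma: cofibre}, the homotopy fibre of the top row is $\Omega^\infty\hW$, with connecting map $\pm\Omega^\infty i_d$. The homotopy fibre of the bottom row is $\Omega F$, with connecting map $\pm\Omega\partial$. Let $\beta$ be the induced map of homotopy fibres. \qed

\section{The Index Difference}\label{section: index}

This section proves Proposition \ref{proposition: index}. The construction is that of \cite[\S8]{ERW22}. We give the short special case that we need.

\subsection{The index of a long manifold}
We use the model of $K$-theory from \cite[\S2]{E19}. There, $\bK_n$ is the sheaf of unbounded $\mathrm{Cl}^{d,0}$-linear Fredholm families with $n$ additional Clifford symmetries. It represents $\Omega^{\infty+d-n}\KO$, and its subsheaf $\bD_n$ of invertible families is contractible. The Bott equivalence $\bK_0\to\Omega\bK_1$ sends a family $D$ with grading $\eta$ to the loop
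\begin{equation}\label{equation: Bott}
s\longmapsto D\otimes1+s\,\eta\otimes\epsilon,\qquad s\in\R,
\end{equation}
extended by zero at $s=\pm\infty$. Here $\epsilon$ is the standard odd self-adjoint involution of $\Lambda^*\R$. The Bott map carries $\bD_0$ into $\Omega\bD_1$.

Let $\cR(M)$ be the convex space of all metrics on $M$. The $\mathrm{Cl}^{d,0}$-linear Dirac operator gives a map of pairs
\begin{equation}\label{equation: Dirac}
\big(\cR(M),\cR^+(M)\big)\longrightarrow(\bK_0,\bD_0).
\end{equation}
By definition, $\inddiff$ sends $g$ to the image of the straight path from $g_0$ to $g$. This is a path in $\bK_0$ with ends in the contractible space $\bD_0$. In other words, $\inddiff$ is the map that \eqref{equation: Dirac} induces on the homotopy fibres of the two inclusions, based at $g_0$.

Let $\cD^{\mathrm r}$ be the sheaf of long manifolds with a fibrewise Riemannian metric such that $|dh|\leq1$. Such metrics form a non-empty convex set, so $\cD^{\mathrm r}\simeq\cD$. For an element of $\cD^{\mathrm r}$ with fibrewise Dirac operator $D$, put
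\[
D_h:=D\otimes1+h\,\eta\otimes\epsilon .
\]

\begin{theorem}[Ebert {\cite[\S\S3--4]{E19}}]\label{theorem: Ebert}
The operators $D_h$ define a map $\ind:\cD^{\mathrm r}\to\bK_1$. Under $\cD^{\mathrm r}\simeq\Omega^{\infty-1}\MT$, it is homotopic to $\Omega^{\infty-1}\lambda$ for a map of spectra $\lambda:\MT\to\Sigma^{-d}\KO$ that restricts to the Thom class on each of the Thom spaces forming $\MT$.
\end{theorem}

Under the Thom isomorphism, the difference between $\lambda$ and the Thom class of $\MT$ is a class in $\KO^0(B\Spin(d))$ that vanishes on all finite complexes. By the Atiyah--Segal completion theorem \cite{AS69}, such a class is zero. Therefore
\begin{equation}\label{equation: index theorem}
\Omega\,\ind\simeq\cA_d .
\end{equation}

Let $\cD^+\subset\cD^{\mathrm r}$ be the subsheaf on which $4|dh|<\scal$ holds everywhere. The anticommutator of the two summands of $D_h$ has pointwise norm $|dh|$. So the Lichnerowicz formula gives
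\[
D_h^2\;\geq\;\tfrac14\scal-|dh|+h^2 .
\]
On an element of $\cD^+(X)$ the right side is continuous and greater than $h^2$. Since $(\pi,h)$ is proper, it is bounded below by a positive constant, locally in $X$. Hence $\ind$ carries $\cD^+$ into $\bD_1$.

\subsection{Long manifolds with psc metrics}
Let $\cD^{\mathrm r}_p$ and $\cD^+_p$ be the sheaves of elements of $\cD^{\mathrm r}$ and $\cD^+$ with regular values $a_0<\dots<a_p$, subject to the following condition. Near each $h^{-1}(a_i)$ the metric is a product with an interval, and $h$ is an increasing affine function of the interval coordinate.

\begin{lemma}\label{lemma: long psc}
Restriction to $h^{-1}[a_0,a_p]$ gives weak equivalences $\cD^+_p\to N_p\cP$ and $\cD^{\mathrm r}_p\to N_p\cC$.
\end{lemma}

\begin{proof}
Insert Riemannian cylinders of length $r$ just below $a_0$ and just above $a_p$. Extend $h$ affinely over them, and shift it accordingly on the outer parts. The inequalities defining $\cD^{\mathrm r}$ and $\cD^+$ are preserved. As $r\to\infty$ the outer parts move off to infinite height. This deforms both sheaves into the subsheaves on which the two ends are cylinders with affine height function.

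An element of such a subsheaf is a chain of Riemannian cobordisms together with a choice of $(h,a_0,\dots,a_p)$. For a given chain the admissible choices form a convex set. This set is non-empty, since the inequalities can be achieved by multiplying $h$ and the $a_i$ by a small positive number; for $\cD^+_p$ this uses $\scal>0$. Partitions of unity give the same conclusion in families. This proves the first claim. The second follows because collared metrics also form a convex set.
\end{proof}

\subsection{Proof of Proposition \ref{proposition: index}}
We have a commutative diagram
\begin{equation}\label{equation: index square}
\vcenter{\xymatrix{
|\cP|\ar[d]&|\cD^+_\bullet|\ar[l]_-{\simeq}\ar[r]\ar[d]&\cD^+\ar[r]\ar[d]&\bD_1\ar[d]\\
|\cC|&|\cD^{\mathrm r}_\bullet|\ar[l]_-{\simeq}\ar[r]^-{\simeq}&\cD^{\mathrm r}\ar[r]^-{\ind}&\bK_1 .
}}
\end{equation}
Forgetting metrics identifies the equivalence $|\cC|\simeq\cD^{\mathrm r}$ in the bottom row with that of Theorem \ref{theorem: GMTW}. Since $\bD_1$ is contractible, the induced map of vertical homotopy fibres is a map
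\[
\alpha:\Phi\longrightarrow\Omega\bK_1\simeq\Omega^{\infty+d}\KO .
\]
Its composite with the connecting map $e\circ\partial:\Omega|\cC|\to\Phi$ is $\Omega\,\ind$. By \eqref{equation: index theorem}, this is $\cA_d$.

For the second assertion, regard $M$ as a morphism $\emptyset\rightsquigarrow\emptyset$ and loop \eqref{equation: index square}. This gives a diagram
\[
\xymatrix{
\cR^+(M)\ar[r]\ar[d]&\Omega|\cP|\ar[r]\ar[d]&\Omega\bD_1\ar[d]\\
\cR(M)\ar[r]&\Omega|\cC|\ar[r]&\Omega\bK_1 .
}
\]
On vertical homotopy fibres, based at $g_0$, the left square induces $\sigma$ and the right square induces $\Omega_m\alpha$, up to sign.

The loop in $\cD^{\mathrm r}$ determined by $(M,g)$ is the family $(M,g,h\equiv s)$ for $s\in[-\infty,\infty]$, up to direction. When $g$ has positive scalar curvature, the same family describes the loop in $\cD^+$. Its operators $D_h$ are exactly \eqref{equation: Bott} for the Dirac operator of $g$. So the outer rectangle is \eqref{equation: Dirac} followed by the Bott equivalence, and on homotopy fibres it induces $\pm\inddiff$. This proves Proposition \ref{proposition: index}, and completes the proofs of Theorems B and A. \qed

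\end{document}
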